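\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Qb{{\overline{\mathbb Q}}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dlog}{dlog}

\title[Arithmetic degrees and critical divisors]
{Vojta's inequality and the Kawaguchi--Silverman conjecture for rational maps with wandering critical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

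\begin{abstract}
We study the growth of heights along generic orbits of dominant rational self-maps in arbitrary dimension.
Assuming Vojta's inequality, we prove the Kawaguchi--Silverman equality for every primitive, algebraically stable, cohomologically hyperbolic map whose critical divisors have infinitely many iterated preimages.
For primitive endomorphisms of smooth quasi-projective varieties, neither stability nor hyperbolicity is needed.
The proof applies bend-and-break to a curve class made from the heights of the orbit.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our varieties are defined over $\Qb$ unless another field is specified.
Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a smooth projective variety of dimension $d$, with dynamical degrees $\lambda_0(f),\dots,\lambda_d(f)$.
The arithmetic degree of a point $x\in X(\Qb)$ with well-defined forward orbit is
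\[
\alpha_f(x)=\limsup_{n\to\infty}h_H(f^n(x))^{1/n},
\]
where $h_H\geq 1$ is an ample height.
One always has $\alpha_f(x)\leq\lambda_1(f)$ \cite{mat-upper}.
The Kawaguchi--Silverman conjecture \cite{ks} predicts equality when the orbit is Zariski dense.

For morphisms of projective varieties, the conjecture can be approached through the equivariant minimal model program and the ramification formula, as in the work on int-amplified endomorphisms \cite{my-surface,my-ksc,meng-zhang}.
For rational maps there is no such program, and the indeterminacy locus causes cancellations in the height.
The known general results rest on recursive inequalities between pull-backs of an ample divisor \cite{mat-wang,xie}.
If $\lambda_p(f)$ is larger than all other dynamical degrees, they give $\alpha_f(x)\geq\lambda_p(f)/\lambda_{p-1}(f)$ for generic orbits.
This is the predicted value only when $\lambda_p(f)=\lambda_1(f)^p$.
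Here we use the canonical divisor to close the remaining gap for a large class of maps, assuming Vojta's conjecture.

We need the following notions.

\begin{defn}\
\begin{enumerate}
\item A well-defined orbit is \emph{generic} if it is infinite and meets every proper closed subset of $X$ in a finite set.
\item The map $f$ is \emph{algebraically stable} if the generic point of every prime divisor has a well-defined forward orbit.
It is \emph{cohomologically hyperbolic} if one of its dynamical degrees is larger than all the others.
\item An \emph{invariant fibration} is a dominant rational map $\pi\colon X\dashrightarrow B$ with irreducible general fibers such that $\pi\circ f=g\circ\pi$ for some rational self-map $g$ of $B$.
The map $f$ is \emph{primitive} if there is none with $0<\dim B<d$.
\item A prime divisor on $X$ is \emph{critical} if $f$ is not \'etale at its generic point.
The \emph{precritical} divisors form the smallest set of prime divisors that contains the critical ones and contains every prime divisor mapped by $f$ onto one of its members.
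\item The map $f$ is \emph{almost \'etale} if it has only finitely many precritical divisors.
It is \emph{almost \'etale over $B$} if only finitely many of them dominate $B$.
\end{enumerate}
\end{defn}

Contracted divisors are critical, so a birational map need not be almost \'etale.
Our main theorem says that an orbit whose heights grow too slowly forces a fibration.

\begin{thm}\label{thm:main}
Assume Vojta's conjecture (Conjecture \ref{conj:vojta}) for the smooth projective varieties birational to $X$.
Let $x\in X(\Qb)$ be a point with generic orbit such that $\alpha_f(x)<\lambda_1(f)$.
Suppose that
\begin{itemize}
\item[(a)] $f$ is algebraically stable and $\alpha_f(x)>1$, or
\item[(b)] $f$ restricts to a self-morphism of a dense open subset $U\subset X$.
\end{itemize}
Then there is an invariant fibration $\pi\colon X\dashrightarrow B$ with $\dim B<d$ satisfying one of the following:
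\begin{enumerate}
\item\label{case:rc} $\dim B>0$, the general fibers of $\pi$ are rationally connected, and the induced map $g$ on $B$ has $\lambda_1(g)=\lambda_1(f)$;
\item\label{case:etale} $f$ is almost \'etale over $B$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:primitive}
Assume Vojta's conjecture.
Let $f$ be primitive and not almost \'etale.
Suppose that $f$ is algebraically stable and cohomologically hyperbolic, or that it restricts to a self-morphism of a dense open subset.
Then $\alpha_f(x)=\lambda_1(f)$ for every point $x$ with generic orbit.
\end{cor}

\begin{cor}\label{cor:projective}
Assume Vojta's conjecture.
Let $f\colon\P^d\dashrightarrow\P^d$ be dominant and algebraically stable, and let $x$ have generic orbit.
\begin{enumerate}
\item If $f$ is primitive and cohomologically hyperbolic, then $\alpha_f(x)=\deg f$, unless $f$ restricts to an \'etale self-morphism of the complement of a hypersurface.
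\item If $d=3$, $f$ is birational and $\lambda_1(f)\neq\lambda_2(f)$, then $\alpha_f(x)=\deg f$, unless $f$ restricts to an automorphism of the complement of a hypersurface.
\end{enumerate}
\end{cor}

\begin{rmk}\label{rmk:weak}
These results are conditional.
The introduction of \cite{report} reports that proofs of Vojta's conjecture were announced in December 2026.
We have not checked them, and we keep the conjecture as a hypothesis.
In case (a) we use only the following much weaker statement: there is a constant $C$ such that, for every birational morphism $Y\to X$ from a smooth projective variety, $h_{K_Y}\leq Ch_H$ at all but finitely many points of the orbit.
Sections \ref{sec:class}, \ref{sec:negative} and \ref{sec:trivial} are unconditional.
\end{rmk}

\begin{rmk}
For generic orbits the upper limit defining $\alpha_f(x)$ is a limit \cite{mat-exist}.
The dynamical Mordell--Lang conjecture predicts that every Zariski dense orbit is generic.
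We do not treat non-generic orbits, almost \'etale maps, or algebraically stable maps with $\alpha_f(x)=1$.
Cohomological hyperbolicity is used only to exclude the last possibility.
It holds, for instance, when $\lambda_d(f)>\lambda_{d-1}(f)$, which is the counterpart for rational maps of being int-amplified.
\end{rmk}

\begin{rmk}
Silverman \cite{sil} used Vojta's conjecture on blow-ups to control greatest common divisors.
Yasufuku \cite{yas} and Matsuzawa \cite{mat-vojta} applied it to integral points and primitive prime divisors in orbits.
The idea that limits of heights behave like movable curve classes underlies the theory of globally valued fields \cite{gvf}.
Our new point is that, for a slow orbit, bend-and-break yields either a fibration or the inequality opposite to Vojta's.
In the second case Vojta's inequality is an equality, and this forces the orbit to behave like a set of integral points with respect to all precritical divisors.
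\end{rmk}

\section{Notation and Terminology}

We fix an embedding $\Qb\subset\C$ and a very ample divisor $H$ on $X$, and we write $\Phi=\Qb(X)$.
Invariant fibrations correspond to subfields $\Psi\supset\Qb$ that are algebraically closed in $\Phi$ and satisfy $f^*\Psi\subset\Psi$.
For a self-map $f$ of $\P^d$, $\deg f$ is the degree of the defining forms.
If $f$ is algebraically stable, then $\deg f^n=(\deg f)^n$.

A \emph{model} is a smooth projective variety with a birational morphism to $X$.
The pull-back of $H$ to a model is again denoted by $H$.
If $f^j$ induces a morphism from a model to $X$, the pull-back of $H$ by this morphism is denoted by $H_j$.

A \emph{divisor over $X$} is a prime divisor $E$ on some model, identified with its valuation $\ord_E$.
If it appears on a model $Y$, we write $E_Y$ for it; otherwise it is \emph{exceptional over $Y$}.
\begin{itemize}
\item $a(E,Y)$ is the discrepancy of $E$ over $Y$. It is at least $1$ if $E$ is exceptional over $Y$, and is $0$ otherwise.
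\item $f(E)$ and $e(E)$ are the divisor over $X$ and the positive integer defined by $\ord_E(f^*u)=e(E)\ord_{f(E)}(u)$ for $u\in\Phi^*$.
\end{itemize}
Every divisor over $X$ has finitely many preimages under $E\mapsto f(E)$.
A prime divisor $E\subset X$ is critical exactly when $e(E)>1$ or $E$ is \emph{contracted}, that is, $f(E)$ is exceptional over $X$.

A point of $X(\C)$ is \emph{$\Qb$-generic} if it lies on no proper subvariety defined over $\Qb$.
The group $\Aut(\C/\Qb)$ acts transitively on such points.
For a complex point $z$ of a variety over $\Qb$, let $k_z$ be the algebraic closure of $\Qb(z)$ in $\C$.

\section{Preliminaries}

\subsection{}

We begin with the conjecture that we assume and the theorems that we quote.

\begin{conj}[{\cite[Conjecture 3.4.3]{vojta}}]\label{conj:vojta}
Let $Y$ be a smooth projective variety over a number field $K$.
Let $\Delta$ be a reduced simple normal crossing divisor, $A$ a big divisor, $S$ a finite set of places of $K$, and $\varepsilon>0$.
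Then, with $m_S$ denoting the proximity function,
\[
m_S(\Delta,y)+h_{K_Y}(y)\leq\varepsilon h_A(y)+O(1)
\]
for all $y\in Y(K)$ outside a proper closed subset.
\end{conj}

\begin{lem}\label{lem:bb}
Let $Y$ be a smooth complex projective variety of dimension $d$ and $M$ a nef $\mathbb Q$-divisor such that $K_Y+M$ is not pseudo-effective.
Then through a general point of $Y$ there passes a rational curve $\Gamma$ with $(M\cdot\Gamma)\leq 2d$.
\end{lem}

\begin{proof}
By \cite[Theorem 0.2]{bdpw} there is a covering family of irreducible curves $C$ with $((K_Y+M)\cdot C)<0$.
By \cite[Theorem 5]{mm}, through every point of $C$ there passes a rational curve $\Gamma$ with $(M\cdot\Gamma)\leq 2d\,(M\cdot C)/(-K_Y\cdot C)$.
\end{proof}

\begin{lem}[{\cite[Theorem 1.1]{dn}}]\label{lem:product}
Let $\pi\colon X\dashrightarrow B$ be an invariant fibration with induced map $g$. Then
\[
\lambda_p(f)=\max_j\lambda_j(g)\lambda_{p-j}(f|\pi).
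\]
Here $\lambda_i(f|\pi)=\lim_n(H_n^i\cdot H^{r-i}\cdot F)^{1/n}$, where $F$ is the strict transform of a very general complex fiber and $r=\dim F$.
\end{lem}

\begin{lem}[{\cite{mat-wang}, see also \cite{xie}}]\label{lem:hyperbolic}
If $\lambda_p(f)$ is larger than all other dynamical degrees and $x$ has generic orbit, then $\alpha_f(x)\geq\lambda_p(f)/\lambda_{p-1}(f)>1$.
\end{lem}

\subsection{}

The next two lemmas are versions of Nadel's multiplicity estimate \cite{nadel} and of Campana's quotient \cite{campana}, \cite[IV.4]{kollar}.
We prove them in the form we need.

\begin{lem}\label{lem:nadel}
Let $V$ be a smooth complex projective variety, $D$ an effective divisor and $\Gamma$ a free rational curve.
Then $\mult_{z'}D\geq\mult_zD-(D\cdot\Gamma)$ for all $z,z'\in\Gamma$.
\end{lem}

\begin{proof}
Let $\varphi\colon\P^1\to\Gamma$ be the normalization and $m$ the minimum of the multiplicities of $D$ at points of $\Gamma$.
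The $m$-jet of an equation of $D$ is a non-zero section of $\varphi^*(\Sym^m\Omega_V\otimes\mathcal O_V(D))$.
It vanishes to order at least $\mult_zD-m$ over $z$.
As $\Gamma$ is free, this bundle is a sum of line bundles of degree at most $(D\cdot\Gamma)$.
\end{proof}

\begin{lem}\label{lem:quotient}
Let $\mathcal S$ be a non-empty $\Aut(\C/\Qb)$-stable set of irreducible curves on $X_\C$, each containing a $\Qb$-generic point.
Then there is a dominant rational map $\pi\colon X\dashrightarrow B$ over $\Qb$, with irreducible general fibers of positive dimension, that contracts every member of $\mathcal S$ and has the following property.
If $z$ is $\Qb$-generic and $F$ is the closure of the fiber through $z$, then there are $\Qb$-generic points $z=z_0,\dots,z_\ell$ and curves $\Gamma_0,\dots,\Gamma_{\ell-1}\in\mathcal S$ such that $z_i,z_{i+1}\in\Gamma_i$ and $z_\ell$ is generic on $F$ over $k_z$.
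\end{lem}

\begin{proof}
Start with $z_0=z$.
Given $z_i$, let $F_i$ be its Zariski closure over $k_z$.
If some $\Gamma_i\in\mathcal S$ passes through $z_i$ and is not contained in $F_i$, let $z_{i+1}$ be a very general point of $\Gamma_i$.
Then $F_{i+1}$ contains $\Gamma_i$, hence strictly contains $F_i$.
The process stops at some $F=F_\ell$.
By conjugation, every member of $\mathcal S$ through a $k_z$-generic point of $F$ lies in $F$.
Since $z\in F_i$, each $z_i$ is $\Qb$-generic.

Let $\sigma\in\Aut(\C/\Qb)$ be such that $y=\sigma z$ is a $k_z$-generic point of $F$.
We claim that $\sigma F=F$.
It is enough to show $\sigma F_i\subset F$ by induction on $i$, the case $i=0$ being clear.
The varieties $\sigma F_i$ are defined over $k_y$.
Conjugate the triple $\sigma(z_i,\Gamma_i,z_{i+1})$ over $k_y$ to a triple $(y',\Gamma',y'')$ whose field of definition is independent of $k_z$ over $k_y$.
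Then $y'$ is generic on $\sigma F_i$ over $k_yk_z$.
It lies on $F$ and specializes to $y$ over $k_z$, so it is a $k_z$-generic point of $F$.
Hence $y''\in\Gamma'\subset F$.
As $y''$ is generic on $\sigma F_{i+1}$ over $k_yk_z$, the claim follows.

If $\sigma_0$ fixes $z$, the claim applies to both $\sigma$ and $\sigma\sigma_0$, so $\sigma_0F=F$.
The Chow point of $F$ is therefore $\pi(z)$ for a rational map $\pi$ defined over $\Qb$.
Let $B$ be the closure of its image.
By the claim, $\pi$ is constant on $F$.
Conversely, if $\sigma'\in\Aut(\C/\Qb)$ and $\pi(\sigma'z)=\pi(z)$, then $\sigma'z\in\sigma'F=F$.
So $F$ is the closure of the fiber through $z$.
Every member of $\mathcal S$ passes through a conjugate of $z_\ell$, and thus lies in a conjugate of $F$.
\end{proof}

\section{The height class of an orbit}\label{sec:class}

From now on $x\in X(\Qb)$ has generic orbit, $x_n=f^n(x)$ and $\alpha=\alpha_f(x)$.
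Given a model $Y$, all but finitely many $x_n$ lie where $Y\to X$ is an isomorphism, and we regard them as points of $Y$.

\begin{prop}\label{prop:class}
There are linear forms $\gamma\colon N^1(Y)_\R\to\R$, one for each model $Y$ and compatible with pull-back between models, with the following properties:
\begin{enumerate}
\item $\gamma(H)=1$, and $\gamma(D)\geq0$ if $D$ is pseudo-effective;
\item if a morphism $q\colon Y'\to Y$ of models induces $f$, then $\gamma(q^*D)=\alpha\gamma(D)$;
\item if $h_D(x_n)\leq c\,h_H(x_n)+O(1)$ for all large $n$, then $\gamma(D)\leq c$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Patterson's averaging device \cite{patterson}.
Put $h_n=h_H(x_n)$.
Choose $0=n_0<n_1<\cdots$ with $h_{n_i}\geq\alpha^{n_i}e^{-n_i/i}$ for $i\geq1$.
Set $b_0=1$ and $b_n=e^{1/i}b_{n-1}$ for $n_{i-1}<n\leq n_i$.
Then $b_n/b_{n-1}\to1$ and $b_{n_i}\alpha^{-n_i}h_{n_i}\geq1$.
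So the series $P(s)=\sum_n b_ns^{-n}h_n$ converges for $s>\alpha$ and tends to infinity as $s\to\alpha$.

For a real sequence $t=(t_n)$ with $t_n=O(h_n)$, put
\[
\Lambda(t)=\lim_{s\to\alpha}\frac1{P(s)}\sum_nb_ns^{-n}t_n,
\]
the limit being taken along a fixed ultrafilter.
The form $\Lambda$ is linear and monotone, and $\Lambda(h)=1$.
Since $P(s)\to\infty$, it vanishes on sequences that are $o(h_n)$.
By Northcott's theorem these include all bounded sequences.
Moreover, $b_n/b_{n-1}\to1$ gives $\Lambda((t_{n+1})_n)=\alpha\Lambda(t)$ whenever both sides are defined.

Let $D$ be a divisor on a model.
If $D$ is effective, then $h_D(x_n)$ is bounded below, because the orbit is generic.
In general, $mH+D$ and $mH-D$ are linearly equivalent to effective divisors for some $m$, so $h_D(x_n)=O(h_n)$.
Define $\gamma(D)=\Lambda((h_D(x_n))_n)$.
Then (2) and (3) hold, and $\gamma\geq0$ on big divisors.
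If $D$ is pseudo-effective, then $mD+H$ is big for all $m>0$, so $\gamma(D)\geq0$.
In particular, $\gamma$ vanishes on numerically trivial divisors.
\end{proof}

When $Y$ is replaced by a higher model, $\gamma(K_Y)$ does not decrease and $\gamma(E_Y)$ does not increase.
We define
\[
\kappa=\sup_Y\gamma(K_Y),\qquad w(E)=\inf_Y\gamma(E_Y)\geq0,
\]
and call $w(E)$ the \emph{weight} of the divisor $E$ over $X$.

\begin{lem}\label{lem:weights}
Suppose that $\kappa<\infty$. Let $E$ be a divisor over $X$ and $Y$ a model.
\begin{enumerate}
\item $\alpha w(E)=\sum_{f(E')=E}e(E')w(E')$.
\item $\kappa\geq\alpha\kappa+(e(E)-1)w(E)$.
\item $\sum_{G}a(G,Y)w(G)\leq\kappa-\gamma(K_Y)$, where $G$ runs over all divisors over $X$.
\item If $\Delta$ is a reduced simple normal crossing divisor on $Y$ whose components have weight zero, then $\gamma(\Delta)\leq2(\kappa-\gamma(K_Y))$.
\end{enumerate}
\end{lem}

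\begin{proof}
(1) Let $q\colon Y'\to Y_0$ be a morphism of models inducing $f$, such that $E$ appears on $Y_0$ and all its preimages $E'$ appear on $Y'$.
Put $D=\sum e(E')E'_{Y'}$.
Then $q^*E_{Y_0}\geq D$, so $\alpha\gamma(E_{Y_0})\geq\sum e(E')w(E')$.
As $Y_0$ can be arbitrarily high, this gives one inequality.

By flattening and resolution, there is a model $Y_1\to Y_0$ such that the normalization $Z$ of the main component of $Y'\times_{Y_0}Y_1$ is finite over $Y_1$.
The pull-back of $E_{Y_1}$ to $Z$ is $\sum e(E')E'_Z$, which is at most the pull-back of $D$.
Passing to a resolution of $Z$, we get $\alpha w(E)\leq\alpha\gamma(E_{Y_1})\leq\gamma(D)$.
As $Y'$ can be arbitrarily high, this gives the other inequality.

(2) Let $q\colon Y'\to Y_0$ induce $f$, with $E$ appearing on $Y'$ and $f(E)$ on $Y_0$.
Then $K_{Y'}\sim q^*K_{Y_0}+R$ with $R\geq(e(E)-1)E_{Y'}$.
Hence $\kappa\geq\alpha\gamma(K_{Y_0})+(e(E)-1)w(E)$.
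Take the supremum over $Y_0$.

(3) Any finite set of divisors over $X$ appears on some model $Y'\to Y$.
Apply $\gamma$ to the effective divisor $K_{Y'/Y}$.

(4) Let $\mu\colon Y'\to Y$ be a higher model.
The pair $(Y,\Delta)$ is log canonical, so $\ord_G\Delta\leq a(G,Y)+1\leq2a(G,Y)$ for every $\mu$-exceptional $G$.
Thus $\mu^*\Delta\leq\mu_*^{-1}\Delta+2K_{Y'/Y}$.
By assumption, $\gamma(\mu_*^{-1}\Delta)$ is arbitrarily small for suitable $Y'$.
\end{proof}

For $u\in\Phi$, put $\|u\|=\gamma(u^*\mathcal O_{\P^1}(1))$, computed on a model where $u$ is a morphism to $\P^1$.

\begin{lem}\label{lem:field}
The set $\Phi_0=\{u\in\Phi\mid\|u\|=0\}$ is a proper subfield containing $\Qb$.
It is algebraically closed in $\Phi$, and $f^*\Phi_0\subset\Phi_0$.
If $u$ is a quotient of two sections of a line bundle $N$ on a model, then $\|u\|\leq\gamma(N)$.
\end{lem}

\begin{proof}
We have $\|u\|=\Lambda((h(u(x_n)))_n)$, where $h$ is the Weil height on $\Qb$.
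This height is invariant under inversion.
Up to a constant, the height of a sum or product is at most the sum of the heights.
Likewise, the height of a root of a monic polynomial of fixed degree is at most the sum of the heights of its coefficients.
So $\Phi_0$ is a field, algebraically closed in $\Phi$.
It cannot contain all affine coordinates of the embedding given by $H$, since $\gamma(H)=1$.
Stability under $f^*$ follows from $\|f^*u\|=\alpha\|u\|$.
For the last assertion, $N-u^*\mathcal O(1)$ is effective on a higher model.
\end{proof}

\section{Orbits of negative canonical degree}\label{sec:negative}

\begin{prop}\label{prop:negative}
Suppose that $\alpha<\lambda_1(f)$ and that there is $c>0$ with the following property:
for infinitely many $k$, there is a model $Y_k$ such that $f,\dots,f^k$ induce morphisms $Y_k\to X$ and $\gamma(K_{Y_k})\leq-c$.
Then $f$ has an invariant fibration as in Theorem \ref{thm:main}~(\ref{case:rc}).
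\end{prop}

\begin{proof}
Fix a rational number $\beta$ with $\alpha<\beta<\lambda_1(f)$ and a $\Qb$-generic point $z\in X(\C)$.
For a morphism $\varphi\colon\P^1\to X_\C$, write $\deg\varphi=\deg\varphi^*H$.
Call a rational curve on $X_\C$ \emph{slow} if it contains a $\Qb$-generic point and its normalization $\varphi$ satisfies $\deg(f^j\circ\varphi)=O(\beta^j)$.

\textbf{Step 1.}
We show that a slow curve exists.
The $\mathbb Q$-divisor $M_k=\sum_{j=0}^k\beta^{-j}H_j$ on $Y_k$ is nef, and $\gamma(M_k)\leq\beta/(\beta-\alpha)$.
Choose a rational $t>0$ with $t\beta/(\beta-\alpha)<c$.
Then $\gamma(K_{Y_k}+tM_k)<0$, so $K_{Y_k}+tM_k$ is not pseudo-effective.
Put $b=2d/t$.
By Lemma \ref{lem:bb} and conjugation, there is a rational curve through $z$ on $(Y_k)_\C$ of $M_k$-degree at most $b$.
We obtain a non-constant morphism $\varphi\colon\P^1\to X_\C$ with
\begin{equation}\label{eq:slow}
\varphi(0)=z,\qquad\deg(f^j\circ\varphi)\leq b\beta^j\quad(0\leq j\leq k).
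\end{equation}

The non-constant morphisms with $\varphi(0)=z$ and $\deg\varphi\leq b$ form a scheme $\mathcal M$ of finite type.
The function $\deg(f^j\circ\varphi)$ is lower semicontinuous on $\mathcal M$.
Indeed, write $f^j$ using forms of equal degree that do not all vanish at $z$, and substitute $\varphi$; the degree of the greatest common divisor of the resulting binary forms is upper semicontinuous.
So \eqref{eq:slow} defines a decreasing sequence of non-empty closed subsets of $\mathcal M$.
They have a common point, and it gives a slow curve.

\textbf{Step 2.}
Apply Lemma \ref{lem:quotient} to the set of slow curves.
We get $\pi\colon X\dashrightarrow B$, the fiber $F\ni z$ of dimension $r>0$, and a chain $\Gamma_0,\dots,\Gamma_{\ell-1}$ in $F$.
A function in $\Phi$ that is constant on every slow curve takes the same value at $z$ and $z_\ell$, so it is constant on $F$.
Hence $\Qb(B)$ is exactly the field of functions that are constant on all slow curves.
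The image of a slow curve under $f$ is a slow curve.
Therefore $f^*\Qb(B)\subset\Qb(B)$, and $\pi$ is an invariant fibration.

\textbf{Step 3.}
We show that $\lambda_1(f|\pi)\leq\beta$.
Let $V_n\to F$ be a resolution, defined over $k_{\pi(z)}$, on which $f^n$ is a morphism.
A $\Qb$-generic point of $X$ lying on $F$ is generic on $F$ over $k_{\pi(z)}$.
So the strict transforms of the $\Gamma_i$ on $V_n$ still form a chain, and they are free \cite[II.3.11]{kollar}.
The same holds for all conjugates of this chain over $k_z$.
These chains start at $z$, and their end points are Zariski dense in $V_n$.
In particular $V_n$ is rationally connected \cite[IV.3.10]{kollar}.

The $\mathbb Q$-divisor $L=H_n+\beta^nH$ on $V_n$ is nef and big.
Its degree on each of these chains is at most $C\beta^n$, with $C$ independent of $n$.
Let $D\in|mL|$ with $m$ sufficiently divisible.
If $\mult_zD>mC\beta^n$, then Lemma \ref{lem:nadel} shows that $D$ contains all the end points, which is impossible.
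So a section of $mL$ is determined by its jet of order $\lfloor mC\beta^n\rfloor$ at $z$.
Letting $m\to\infty$, we get $(L^r)\leq(C\beta^n)^r$.
On the other hand,
\[
(L^r)\geq r\beta^{n(r-1)}(H_n\cdot H^{r-1})_{V_n}.
\]
Hence $(H_n\cdot H^{r-1})_{V_n}=O(\beta^n)$, as required.

Since $\beta<\lambda_1(f)$, Lemma \ref{lem:product} gives $\dim B>0$ and $\lambda_1(g)=\lambda_1(f)$.
\end{proof}

\section{Orbits of canonical degree zero}\label{sec:trivial}

\begin{prop}\label{prop:trivial}
Suppose that $\kappa=0$ and that every divisor exceptional over $X$ has weight zero.
Then there is an invariant fibration $X\dashrightarrow B$ with $\dim B<d$ such that $f$ is almost \'etale over $B$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:weights} (2), every $E$ with $e(E)>1$ has weight zero.
By Lemma \ref{lem:weights} (1), preimages of divisors of weight zero have weight zero.
It follows that all contracted divisors, and then all precritical divisors, have weight zero.

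Let $\mathcal U\subset\Phi^*$ be the group of functions whose zeros and poles on $X$ are precritical.
If a prime divisor $E\subset X$ is not precritical, then $f(E)$ is a prime divisor on $X$ that is not precritical.
Hence $f^*\mathcal U\subset\mathcal U$.
Let $\Phi_1$ be the algebraic closure of $\Qb(\mathcal U)$ in $\Phi$.
Put $\Psi=\Phi_1$ if $\Phi_1\neq\Phi$, and $\Psi=\Phi_0$ otherwise.
By Lemma \ref{lem:field}, in both cases $\Psi$ defines an invariant fibration $X\dashrightarrow B$ with $\dim B<d$.

\textbf{Step 1.}
We show that the forms $\dlog u$, for $u\in\mathcal U$, span a $\Psi$-subspace of $\Omega_{\Phi/\Psi}$ of dimension at most $d$.
If $\Psi=\Phi_1$, they are all zero.
Otherwise, choose algebraically independent $v_1,\dots,v_d\in\mathcal U$.
For $u\in\mathcal U$, write
\[
\dlog u=\sum_{j=1}^dc_j\dlog v_j\quad\text{in }\Omega_{\Phi/\Qb},\qquad c_j\in\Phi.
\]
Let $Y$ be a model on which the zeros and poles of $u,v_1,\dots,v_d$ form a reduced simple normal crossing divisor $\Delta$.
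Each component of $\Delta$ is precritical or exceptional over $X$, so it has weight zero.
By Cramer's rule, $c_j$ is a quotient of two $d$-forms with logarithmic poles along $\Delta$.
Lemma \ref{lem:field} and Lemma \ref{lem:weights} (4) give
\[
\|c_j\|\leq\gamma(K_Y+\Delta)\leq-\gamma(K_Y).
\]
The model $Y$ can be arbitrarily high and $\kappa=0$.
Hence $c_j\in\Phi_0=\Psi$.

\textbf{Step 2.}
Suppose that infinitely many precritical divisors dominate $B$.
Let $K$ be a number field over which $X$ and $f$ are defined.
The set of precritical divisors is stable under the Galois group of $K$.
Choose pairwise non-conjugate precritical divisors $E_1,E_2,\dots$ dominating $B$, and let $D_i$ be the sum of the distinct conjugates of $E_i$.
The group $\Pic(X_K)$ is finitely generated, by the Mordell--Weil theorem and the theorem of the base.
So there are $u_0,\dots,u_d\in\mathcal U$ whose divisors are linearly independent integral combinations of the $D_i$.
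In other words, the matrix $(\ord_{E_i}u_j)$ has rank $d+1$.

By Step 1 there is a non-trivial relation $\sum_j t_j\dlog u_j=0$ in $\Omega_{\Phi/\Psi}$ with $t_j\in\Psi$.
Each $E_i$ defines a prime divisor on the generic fiber over $B$.
Taking residues along it, we obtain $\sum_jt_j\ord_{E_i}u_j=0$ for all $i$.
This contradicts the rank of the matrix.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conjecture \ref{conj:vojta} with $\Delta=0$ and Proposition \ref{prop:class} (3) give $\kappa\leq0$.
In case (a) the weaker hypothesis of Remark \ref{rmk:weak} suffices: it gives $\kappa<\infty$, and then $\kappa\geq\alpha\kappa$ by Lemma \ref{lem:weights} (2), so $\kappa\leq0$.

Let $U_k\subset X$ be the open set of points $y$ such that $f$ is defined at $y,f(y),\dots,f^{k-1}(y)$.
Choose a model $Y_k\to X$ that is an isomorphism over $U_k$ and on which $f,\dots,f^k$ induce morphisms to $X$.
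If $\gamma(K_{Y_k})$ does not tend to zero, then Proposition \ref{prop:negative} gives conclusion (\ref{case:rc}).
So assume that $\gamma(K_{Y_k})\to0$.
Then $\kappa=0$.
By Proposition \ref{prop:trivial}, conclusion (\ref{case:etale}) follows once we show that every divisor exceptional over $X$ has weight zero.

We first note the following.
\begin{itemize}
\item[$(*)$] If $E$ is exceptional over $X$ and the generic point of its center has a well-defined forward orbit, then $w(E)=0$.
\end{itemize}
Indeed, this generic point lies in every $U_k$, so $E$ is exceptional over every $Y_k$.
By Lemma \ref{lem:weights} (3), $w(E)\leq-\gamma(K_{Y_k})$ for all $k$.

\textbf{Case (a).}
Let $E\subset X$ be a contracted prime divisor.
By algebraic stability, $(*)$ applies to $f(E)$.
Hence $w(E)=0$ by Lemma \ref{lem:weights} (1).

Let $\mathcal E$ be the set of divisors that are exceptional over $X$ and have positive weight, and put $W=\sum_{E\in\mathcal E}w(E)$.
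By Lemma \ref{lem:weights} (3), $W\leq-\gamma(K_X)<\infty$.
Suppose that $f(E')\in\mathcal E$ and $w(E')>0$.
Then $e(E')=1$ by Lemma \ref{lem:weights} (2).
Moreover $E'\in\mathcal E$, since otherwise $E'$ would be a contracted divisor on $X$.
Summing Lemma \ref{lem:weights} (1) over $E\in\mathcal E$, we get $\alpha W\leq W$.
As $\alpha>1$, the set $\mathcal E$ is empty.

\textbf{Case (b).}
Let $E$ be exceptional over $X$.
If its center meets $U$, then $w(E)=0$ by $(*)$.
Suppose that its center lies in $X\setminus U$.
The orbit lies in $U$ from some point on.
Spread out $U$, $f|_U$ and this point over the ring of $S$-integers of a number field.
Then the rest of the orbit consists of $S$-integral points of $U$.

Let $Y$ be a model on which $E$ appears and the inverse image of $X\setminus U$ is the support of a reduced simple normal crossing divisor $\Delta$.
After enlarging the number field and $S$, integrality gives $h_\Delta(x_n)=m_S(\Delta,x_n)+O(1)$.
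Conjecture \ref{conj:vojta} now yields $\gamma(K_Y+\Delta)\leq0$.
Hence $w(E)\leq\gamma(\Delta)\leq-\gamma(K_Y)$.
As $Y$ can be arbitrarily high and $\kappa=0$, we get $w(E)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:primitive}]
Suppose that $\alpha_f(x)<\lambda_1(f)$.
By Lemma \ref{lem:hyperbolic}, (a) or (b) of Theorem \ref{thm:main} holds.
Since $f$ is primitive, $B$ is a point.
So conclusion (\ref{case:etale}) holds and $f$ is almost \'etale, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:projective}]
(1) We have $\lambda_1(f)=\deg f>1$, so $f$ has a critical divisor.
By Corollary \ref{cor:primitive}, we may assume that $f$ is almost \'etale.
The complement $U$ of the precritical divisors is then affine.
Every prime divisor meeting $U$ is mapped onto a prime divisor meeting $U$.
So regular functions on $U$ pull back to regular functions on $U$, and $f$ restricts to a morphism $U\to U$.
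It has no critical divisor, hence is \'etale.

(2) Since $\lambda_0(f)=\lambda_3(f)=1$, the map $f$ is cohomologically hyperbolic.
An invariant fibration over a curve or a surface would give $\lambda_1(f)=\lambda_2(f)$ by Lemma \ref{lem:product}, so $f$ is primitive (cf.\ \cite{ot}).
Now apply (1).
A birational \'etale self-morphism is injective, and so is an automorphism by the Ax--Grothendieck theorem.
\end{proof}

\section{Examples}

\begin{prop}\label{prop:example}
Let $g$ be a birational self-map of $\P^3$ with $\deg g\neq\deg g^{-1}$.
Then there is $A\in\mathrm{PGL}_4(\Qb)$ such that $f=A\circ g$ is algebraically stable, is not almost \'etale, and has $\lambda_1(f)=\deg g$ and $\lambda_2(f)=\deg g^{-1}$.
In particular, Corollary \ref{cor:primitive} applies to $f$.
\end{prop}

\begin{proof}
Let $A_0$ be diagonal with entries $2,1,1,1/2$ in a general basis.
There are points $p^\pm$ and planes $\Pi^\pm$ such that $A_0^{\pm N}\to p^\pm$ locally uniformly on $\P^3(\C)\setminus\Pi^\pm$ as $N\to\infty$.
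Since the basis is general, the following hold:
\begin{itemize}
\item $g^{\pm1}$ is a local isomorphism at $p^\pm$, and $g^{\pm1}(p^\pm)\notin\Pi^\pm$;
\item $\Pi^\pm$ does not contain the image of any divisor contracted by $g^{\pm1}$;
\item $\Pi^-$ is not contracted by $g$.
\end{itemize}
Put $A=A_0^N$ with $N$ large, $f_+=f=Ag$ and $f_-=A^{-1}g^{-1}=A^{-1}f^{-1}A$.
Then $f_\pm$ maps a fixed small ball $B^\pm$ around $p^\pm$ into itself and is a local isomorphism there.
It also sends some point of each divisor that it contracts into $B^\pm$.
Hence $f_+$ and $f_-$ are algebraically stable.
This gives $\lambda_1(f)=\deg g$ and $\lambda_2(f)=\lambda_1(f^{-1})=\deg g^{-1}$.

Since $g$ is not linear, it contracts a prime divisor $E$.
For large $N$, the divisor $A^{-1}(E)$ meets $B^-$, so all its iterated images under $f_-$ are divisors.
Thus all iterated images of $E$ under $f^{-1}$ are divisors, and they are precritical for $f$.
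They are distinct, for otherwise $E$ would be periodic and could not be contracted.
\end{proof}

For instance, the map $g=[w^2:wx:xy:yz]$ has inverse $[wxy:x^2y:wy^2:x^2z]$.
The resulting maps $f$ have dynamical degrees $1,2,3,1$, and they have Zariski dense orbits over $\Qb$ by \cite{mat-xie}.
For generic orbits, Lemma \ref{lem:hyperbolic} gives only $\alpha_f(x)\geq3/2$.
Under Vojta's conjecture we obtain $\alpha_f(x)=2$.

\begin{rmk}
The almost \'etale case cannot be settled from the numerical properties of $\gamma$ alone.
Let $C$ be an elliptic curve, and let $f$ be the automorphism of $C^3$ given by a matrix in $\mathrm{GL}_3(\mathbb Z)$ with real eigenvalues $|a_1|>|a_2|>1>|a_3|$.
There is a non-zero movable curve class on which $f_*$ acts by $a_2^2<\lambda_1(f)$, and its canonical degree is zero.
That it is not the height class of a dense orbit is an arithmetic fact, proved with N\'eron--Tate heights in \cite{ks-abelian}.
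\end{rmk}

\begin{thebibliography}{99}

\bibitem{report}
\emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, preprint, arXiv:2612.27652.

\bibitem{gvf}
I.~Ben Yaacov, P.~Destic, E.~Hrushovski, M.~Szachniewicz, \emph{Globally valued fields: foundations}, preprint, 2024.

\bibitem{bdpw}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{campana}
F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 539--545.

\bibitem{dn}
T.-C.~Dinh, V.-A.~Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011), 817--840.

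\bibitem{ks}
S.~Kawaguchi, J.~H.~Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. \textbf{713} (2016), 21--48.

\bibitem{ks-abelian}
S.~Kawaguchi, J.~H.~Silverman, \emph{Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5009--5035.

\bibitem{kollar}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{mat-upper}
Y.~Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. \textbf{142} (2020), 1797--1820.

\bibitem{mat-vojta}
Y.~Matsuzawa, \emph{Vojta's conjecture, heights associated with subschemes, and primitive prime divisors in arithmetic dynamics}, preprint, 2020.

\bibitem{mat-exist}
Y.~Matsuzawa, \emph{Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem}, J. Reine Angew. Math. (2025).

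\bibitem{mat-wang}
Y.~Matsuzawa, L.~Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{mat-xie}
Y.~Matsuzawa, J.~Xie, \emph{Arithmetic degree and its application to Zariski dense orbit conjecture}, preprint, 2024.

\bibitem{my-surface}
Y.~Matsuzawa, S.~Yoshikawa, \emph{Int-amplified endomorphisms on normal projective surfaces}, preprint, 2019.

\bibitem{my-ksc}
Y.~Matsuzawa, S.~Yoshikawa, \emph{Kawaguchi--Silverman conjecture for endomorphisms on rationally connected varieties admitting an int-amplified endomorphism}, Math. Ann. \textbf{382} (2022).

\bibitem{meng-zhang}
S.~Meng, D.-Q.~Zhang, \emph{Kawaguchi--Silverman conjecture for certain surjective endomorphisms}, Doc. Math. \textbf{27} (2022).

\bibitem{mm}
Y.~Miyaoka, S.~Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. (2) \textbf{124} (1986), 65--69.

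\bibitem{nadel}
A.~M.~Nadel, \emph{The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. \textbf{4} (1991), 681--692.

\bibitem{ot}
K.~Oguiso, T.~T.~Truong, \emph{Explicit examples of rational and Calabi--Yau threefolds with primitive automorphisms of positive entropy}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 361--385.

\bibitem{patterson}
S.~J.~Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem{sil}
J.~H.~Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

\bibitem{vojta}
P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. \textbf{1239}, Springer, 1987.

\bibitem{xie}
J.~Xie, \emph{Algebraic dynamics and recursive inequalities}, preprint, arXiv:2402.12678.

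\bibitem{yas}
Y.~Yasufuku, \emph{Integral points and relative sizes of coordinates of orbits in $\P^N$}, Math. Z. \textbf{279} (2015), 1121--1141.

\end{thebibliography}

\end{document}
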